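\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\bf Sharp thresholds in the Br\'{e}zis-Nirenberg problem for the ball-mass operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study radial solutions of the critical zero-mass equation
\[
- \Delta u + \Phi_u(|x|)\, |u|^{p-2}\, u = \lambda\, |u|^{\beta - 2}\, u + |u|^{2^\ast - 2}\, u \quad \text{in } \R^N,
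\]
where $\Phi_u$ is the ball-mass potential introduced by Perera and $\beta$ is the scaled exponent. We prove that there is a nontrivial solution for every $\lambda > 0$ outside the sequence of scaled eigenvalues if and only if $\beta \ge N/(N-2)$. The restriction $pq < 2^\ast$ of earlier work is not needed. The endpoint of this range contains the physical Schr\"{o}dinger-Poisson-Slater equation, $N = 3$ and $p = 2$, for which the problem was open. If $\beta > (N^2+4)/(N(N-2))$, the eigenvalues need not be excluded. We also prove that, for each $\lambda > 0$, there are solutions of arbitrarily large energy if and only if $\beta > (N+2)/(N-2)$. In particular, there is always a nontrivial solution when $N \ge 5$, and there are always infinitely many when $N \ge 6$.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}

The aim of this paper is to find the exact range of parameters in which the Br\'{e}zis-Nirenberg theorem of Perera \cite{Pe} for the ball-mass operator holds, and to decide when the equation has solutions of arbitrarily large energy.

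The equation in question is
\begin{equation} \label{eq}
- \Delta u + \Phi_u(|x|)\, |u|^{p-2}\, u = \lambda\, |u|^{\beta - 2}\, u + |u|^{2^\ast - 2}\, u \quad \text{in } \R^N.
\end{equation}
Here $N \ge 3$, $2^\ast = 2N/(N-2)$, $\lambda > 0$,
\[
\Phi_u(r) = a \int_r^\infty \rho^{-b}\, h_u^{q-1}(\rho)\, d\rho, \qquad h_u(\rho) = \int_{B_\rho} |u|^p\, dx,
\]
$B_\rho$ is the ball of radius $\rho$ about the origin, and
\begin{equation} \label{H1}
a > 0, \quad 1 < p < 2^\ast, \quad q \ge 1, \quad pq > 2, \quad 1 < b < b_\ast := 1 + Nq\, (1 - p/2^\ast).
\end{equation}
The scaled exponent $\beta$ is given by
\[
\alpha = \frac{N(q-1) + 3 - b}{pq - 2}, \qquad \beta = 2 + \frac{2}{\alpha}.
\]
With this choice, all terms of \eqref{eq} but the last transform alike under $u_t(x) = t^\alpha u(tx)$.

The main example is $q = 2$, $b = N - 1$, $a = N - 2$. For radial functions, Newton's theorem then turns \eqref{eq} into the Schr\"{o}dinger-Poisson-Slater equation
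\begin{equation} \label{sps}
- \Delta u + \left(\frac{1}{|x|^{N-2}} \star |u|^p\right) |u|^{p-2}\, u = \lambda\, |u|^{p-1}\, u + |u|^{2^\ast - 2}\, u \quad \text{in } \R^N,
\end{equation}
and \eqref{H1} becomes $1 < p < (N+2)/(N-2)$. The physical case is $N = 3$, $p = 2$.

\subsection{Energy space and scaled eigenvalues}

We write $|\cdot|_s$ for the norm of $L^s(\R^N)$ and put
\[
P(u) = \int_0^\infty \rho^{-b}\, h_u^q(\rho)\, d\rho.
\]
The energy space $W$, denoted by $E^{p,q}_{b,\text{rad}}(\R^N)$ in \cite{Pe}, consists of the radial functions for which $\norm{u} = (|\nabla u|_2^{2pq} + P(u)^2)^{1/(2pq)}$ is finite. It embeds in $L^s(\R^N)$ for $s_\ast < s \le 2^\ast$, and for no $s < s_\ast$, where
\[
s_\ast = \frac{2\, [(N-1)\, pq + b - 1]}{2\, (N-1)\, q + 1 - b}.
\]
As in \cite{Pe}, the variational setting therefore calls for
\begin{equation} \label{H2}
\beta > s_\ast, \quad \text{or equivalently,} \quad b < (N-1)(q-1) + 1.
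\end{equation}
\emph{Conditions \eqref{H1} and \eqref{H2} are in force throughout the paper.} Let
\[
I(u) = \frac{1}{2}\, |\nabla u|_2^2 + \frac{a}{pq}\, P(u), \qquad J(u) = \frac{1}{\beta}\, |u|_\beta^\beta, \qquad G = I - \lambda J.
\]
By a weak radial solution of \eqref{eq} we mean a critical point of
\[
\E(u) = G(u) - \frac{1}{2^\ast}\, |u|_{2^\ast}^{2^\ast}, \quad u \in W.
\]
Let $\M = \set{u \in W : I(u) = 1}$ and let $i$ be the cohomological index of Fadell and Rabinowitz \cite{FR}. The scaled eigenvalues are the numbers
\[
\lambda_k = \inf\, \Big\{\sup_{u \in A} \frac{1}{J(u)} : A \subset \M \text{ symmetric},\ i(A) \ge k\Big\}, \quad k \ge 1.
\]
They are eigenvalues of the problem $I'(u) = \lambda J'(u)$, and $0 < \lambda_k \nearrow \infty$ (see \cite{MP,Pe}). Finally, $S$ is the best Sobolev constant and $c^\ast = \frac{1}{N}\, S^{N/2}$.

\subsection{Three thresholds for the scaled exponent}

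The main theorem of \cite{Pe}, Theorem 4.12 there, gives a weak radial solution with $0 < \E(u) < c^\ast$ for each $\lambda \notin \set{\lambda_k}$ under two additional hypotheses: $pq < 2^\ast$, and $\beta > 4$ if $N = 3$. Together they exclude equation \eqref{sps} in dimension three for every $p$. That case and the resonant case $\lambda = \lambda_k$ are the first two open problems listed in \cite{Pe}.

Our results are governed by the three numbers
\[
\beta_1 = \frac{N}{N-2} \quad < \quad \beta_2 = \frac{N^2+4}{N(N-2)} \quad < \quad \beta_3 = \frac{N+2}{N-2}.
\]
Assuming only \eqref{H1} and \eqref{H2}, we prove the following.
\begin{enumerate}
\item[(i)] If $\beta \ge \beta_1$, there is a weak radial solution with $0 < \E(u) < c^\ast$ for every $\lambda \notin \set{\lambda_k}$. If $\beta > \beta_2$, there is one for every $\lambda > 0$ (Theorem \ref{thm:exist}).
\item[(ii)] If $\beta < \beta_1$ and $\lambda$ is small, there is no nontrivial weak radial solution of any sign or energy (Theorem \ref{thm:nonexist}).
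\item[(iii)] For each $\lambda > 0$, the energies of the weak radial solutions are unbounded if and only if $\beta > \beta_3$ (Theorem \ref{thm:infinite}).
\end{enumerate}
Thus $\beta_1$ and $\beta_3$ are sharp. We do not know whether $\beta_2$ is sharp. Table \ref{tab} lists the conditions by dimension, using the fact that $\beta > 2$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
& No solution & A solution for & A solution for & Unbounded \\
& for small $\lambda$ & all $\lambda \notin \set{\lambda_k}$ & all $\lambda > 0$ & energies \\
\hline
$N = 3$ & iff $\beta < 3$ & iff $\beta \ge 3$ & if $\beta > 13/3$ & iff $\beta > 5$ \\
$N = 4$ & never & always & if $\beta > 5/2$ & iff $\beta > 3$ \\
$N = 5$ & never & always & always & iff $\beta > 7/3$ \\
$N \ge 6$ & never & always & always & always \\
\hline
\end{tabular}
\caption{Nontrivial weak radial solutions of \eqref{eq}. For equation \eqref{sps}, $\beta = p + 1$.}
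\label{tab}
\end{table}

\subsection{Related work}

\emph{The classical problem.} For $- \Delta u = \lambda u + |u|^{2^\ast - 2}\, u$ in a ball, Br\'{e}zis and Nirenberg \cite{BN} and Capozzi, Fortunato, and Palmieri \cite{CFP} proved existence off the spectrum when $N \ge 4$. For $N = 3$, positive solutions fail to exist for small $\lambda$ \cite{BN}. At an eigenvalue there is a solution when $N \ge 5$. Gazzola and Grunau \cite{GG} identified $2 + 2 \sqrt{2}$ as the relevant dimension for radial solutions, and Arioli et al.\ \cite{AGGS} showed that there is no nontrivial radial solution at the first eigenvalue when $N = 4$. Infinitely many solutions exist when $N \ge 7$ \cite{CSS,DS}, while the radial problem behaves differently in lower dimensions \cite{ABP,CK}. If one formally puts $\beta = 2$, the conditions $\beta \ge \beta_1$, $\beta > \beta_2$, and $\beta > \beta_3$ become $N \ge 4$, $N > 2 + 2 \sqrt{2}$, and $N > 6$.

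\emph{Schr\"{o}dinger-Poisson-Slater equation.} The eigenvalue problem for $N = 3$, $p = 2$ originates in Ianni and Ruiz \cite{IR}, and Liu, Zhang, and Huang \cite{LZH} found a positive solution of \eqref{sps} for some $\lambda$ in that case. Solutions for $\lambda$ in small left neighborhoods of the $\lambda_k$ were obtained by Mercuri and Perera \cite{MP} and, for $p < N/(N-2)$, by Marinho, Mercuri, and Perera \cite{MMP}. Perera and Silva \cite{PS2} prescribed the energy and obtained solutions on intervals $(\tilde{\lambda}_k,\lambda_k)$ whose left endpoints are defined by their method.

\emph{Resonance.} Apart from \cite{Pe}, the closest work is that of Hajaiej and Perera \cite{HP}. They solved \eqref{sps} at $\lambda = \lambda_k$ for $N \ge 5$, $1 < p < N/(N-2)$, and for $N = 4$, $3/2 < p < 2$. Their lower bound on $p$ is our condition $\beta > \beta_2$. Lemma \ref{lem:A0} below is a version of their descent map, which extends a construction of Degiovanni and Lancelotti \cite{DL}. Like them, we add a bubble to a set of locally bounded functions without cutting these off.

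\emph{Scaling-based methods.} The use of a scaling to obtain bounded Palais-Smale sequences goes back to Jeanjean \cite{Je}. The set of fiber maxima used here is a scaled Nehari set in the spirit of Perera and Silva \cite{PS1}, and a related transfer of minimax levels along fibers appears in \cite{Pe2}.

\subsection{Outline of the paper}

Section \ref{sec:radial} collects estimates for radial functions, mostly in Emden-Fowler variables. In Section \ref{sec:minimax} we apply the index theory to the maximum of the energy along the fibers of the scaling. The resulting Palais-Smale sequences satisfy the scaling identity, and this removes the condition $pq < 2^\ast$.

Section \ref{sec:main} contains the theorems. Existence down to $\beta = \beta_1$ comes from normalizing the bubble so that its tail, rather than its Dirichlet energy, stays bounded. Its Sobolev deficit and its interaction with bounded functions are then bounded, while its $L^\beta$-norm diverges exactly when $\beta \ge \beta_1$. Nonexistence comes from a weighted Poho\v{z}aev estimate. Solutions of large energy come from truncating the critical term and excluding concentration by a local Poho\v{z}aev identity, a strategy modeled on that of Devillanova and Solimini \cite{DS}. The last two subsections treat equation \eqref{sps} and list what remains open.

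\section{Ball-mass spaces and radial estimates} \label{sec:radial}

The letters $c$ and $C$ in estimates denote positive constants, which may always depend on $N$, $a$, $b$, $p$, and $q$. The area of the unit sphere is $\omega$.

\subsection{Exponents and known properties}

Put
\[
\nu = \frac{N-2}{2}, \qquad \delta_s = N - \nu s, \qquad d = b_\ast - b = q\, \delta_p + 1 - b > 0.
\]
Direct computation gives
\begin{equation} \label{sigma}
\sigma := 2\, (\alpha - \nu) = \alpha \beta - N = \frac{2d}{pq - 2} = \frac{2\, \delta_\beta}{\beta - 2} > 0.
\end{equation}
By \eqref{H2}, $q > 1$ and $\alpha\, (pq - 2) > q + 1 > 2$, so $\beta < pq$. Hence \eqref{sigma} yields $\delta_\beta < d$ and $\delta_\beta/\beta < d/(pq)$. As $\beta > s_\ast > p$, we obtain
\begin{equation} \label{exps}
\max \set{2,p} < \beta < \min \set{pq,2^\ast}, \quad \delta_\beta < \min \set{d,\delta_p}, \quad b - 1 < Nq \Big(1 - \frac{p}{\beta}\Big).
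\end{equation}

We take the following facts from \cite[Theorems 2.1, 2.6, 2.10, 3.6, and 4.6, Corollary 2.4, Propositions 2.8, 4.1, and 4.2]{Pe}. Part (iv) rests on \cite[Theorem 2.10]{MP}.

\begin{proposition} \label{prop:known}
\begin{enumerate}
\item[\rm (i)] $W$ is a reflexive Banach space. It embeds continuously in $D^{1,2}(\R^N)$, and compactly in $L^s(\R^N)$ for $s_\ast < s < 2^\ast$.
\item[\rm (ii)] $P$ and $I$ are convex and of class $C^1$, with derivatives that are bounded on bounded sets. If $u_j \rightharpoonup u$ and $I'(u_j)(u_j - u) \to 0$, then $u_j \to u$.
\item[\rm (iii)] The map $(u,t) \mapsto u_t$ is continuous on $W \times [0,\infty)$ and linear in $u$. Moreover, $\norm{u_t} \le \max \{t^{\sigma/2},t^{\sigma/(pq)}\} \norm{u}$, and each of $P$, $I$, $J$, and $|\cdot|_{2^\ast}^2$ is multiplied by $t^\sigma$ when $u$ is replaced by $u_t$.
\item[\rm (iv)] $\lambda_1 = \min_{u \ne 0} I(u)/J(u)$. If $\lambda_k < \lambda_{k+1}$, then $i(\set{u \in \M : \lambda_k J(u) \ge 1}) = k$.
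\end{enumerate}
\end{proposition}

In particular, $\M$ is closed and bounded, and $\pi(u) = u_{I(u)^{-1/\sigma}}$ is an odd continuous map of $W \setminus \set{0}$ onto $\M$. We also use the standard properties of the index \cite{FR}. It does not decrease under odd continuous maps, it is subadditive on closed sets, and it increases by one under suspension. A compact symmetric set not containing $0$ has finite index and a closed symmetric neighborhood of the same index.

\subsection{Exterior estimate}

Since $h_u$ is nondecreasing,
\begin{equation} \label{hbound}
h_u^q(r) \le (b - 1)\, r^{b-1} P(u).
\end{equation}
The next lemma is a variant of \cite[Lemma 2.11]{Pe} that does not involve the gradient near the origin.

\begin{lemma} \label{lem:ext}
Let $s > s_\ast$. Suppose that $u \in W$, $P(u) \le K$, and $\int_{B_{2R} \setminus B_R} |\nabla u|^2\, dx \le K$ for all $R \ge 1$. Then
\[
\int_{\R^N \setminus B_L} |u|^s\, dx \le C L^{- \gamma} \quad \forall L \ge 1,
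\]
where $C$ depends on $K$ and $s$, and $\gamma > 0$ depends on $s$.
\end{lemma}

\begin{proof}
Let $m = (b-1)/q < \delta_p$ and $\zeta = 2\, (N-1) - m > 0$, so that $s_\ast = p + m\, (p+2)/\zeta$. By \eqref{hbound}, $h_u(2R) \le C R^m$. Hence the minimum of $|u|^p$ on $[R,2R]$ is at most $C R^{m-N}$, and the oscillation of $|u|^{(p+2)/2}$ there is at most
\[
C \int_R^{2R} |u|^{p/2}\, |u'|\, dr \le C R^{1-N}\, h_u(2R)^{1/2} \le C R^{- \zeta/2}.
\]
Since $(N - m)(p+2)/p - \zeta = 2\, (\delta_p - m)/p > 0$, we get $|u|^{p+2} \le C R^{- \zeta}$ on $[R,2R]$. Therefore
\[
\int_{B_{2R} \setminus B_R} |u|^s\, dx \le C R^{m - \zeta (s-p)/(p+2)} = C R^{- \zeta (s - s_\ast)/(p+2)}.
\]
Sum over $R = 2^j L$, $j \ge 0$.
\end{proof}

\subsection{Emden-Fowler variables}

To $u \in W$ we associate its \emph{profile} $w$ and the function $V$, defined for $y \in \R$ by
\[
w(y) = e^{\nu y}\, u(e^y), \qquad V(y) = e^{\delta_p y}\, \Phi_u(e^y).
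\]
Then $w \in H^1(\R)$, so $w$ is bounded and tends to $0$ at $\pm \infty$, and
\[
|\nabla u|_2^2 = \omega \int_\R (w'^2 + \nu^2 w^2)\, dy, \qquad \int_{B_r} |u|^s\, dx = \omega \int_{- \infty}^{\log r} e^{\delta_s y}\, |w|^s\, dy.
\]
We have $\delta_p V - V' = a\, e^{(\delta_p + 1 - b) y}\, h_u^{q-1}(e^y) \ge 0$, and Fubini's theorem gives
\begin{equation} \label{Vint}
\omega \int_\R V\, |w|^p\, dy = a P(u), \qquad \omega \int_\R (\delta_p V - V')\, |w|^p\, dy = \frac{a\, (b-1)}{q}\, P(u).
\end{equation}

\begin{lemma} \label{lem:V}
If $P(u) \le K$, $|w| \le K$, and $\delta < \min \set{d,\delta_p}$, then $V(y) \le C e^{\delta y}$ for $y \le 0$, where $C$ depends on $K$ and $\delta$.
\end{lemma}

\begin{proof}
We have $\Phi_u(1) \le C$ by \eqref{hbound}, and $h_u(\rho) \le C \rho^{\delta_p}$. So for $r \le 1$,
\[
\Phi_u(r) \le C + C \int_r^1 \rho^{d - \delta_p - 1}\, d\rho \le C r^{\delta - \delta_p}. \qedhere
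\]
\end{proof}

We will use the following \emph{comparison principle}. Let $w$ be a profile of class $C^2$, let $\mu > 0$ and $- \infty \le y_1 < y_2 < \infty$, and let $\psi \ge 0$ be of class $C^2$. Suppose that $|w| \le \psi$ at the finite endpoints of $(y_1,y_2)$ and that
\[
- |w|'' + \mu^2\, |w| \le - \psi'' + \mu^2 \psi
\]
at the points of $(y_1,y_2)$ where $w \ne 0$. Then $|w| \le \psi$ on $(y_1,y_2)$, because $|w| - \psi$ cannot have a positive maximum.

\subsection{Truncated equations and their Poho\v{z}aev function}

Since $\alpha\, 2^\ast - N = 2^\ast (\alpha - \nu)$, we can fix $\ell \in (\beta,2^\ast)$ such that
\begin{equation} \label{ell}
\beta' := \frac{\alpha \ell - N}{\alpha - \nu} > \beta.
\end{equation}
For $1 \le M \le \infty$, let
\[
f_M(z) = \min \set{|z|,M}^{2^\ast - \ell}\, |z|^{\ell - 2}\, z, \qquad F_M(z) = \int_0^z f_M,
\]
and
\[
\E_M(u) = G(u) - \int_{\R^N} F_M(u)\, dx,
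\]
so that $\E_\infty = \E$. For $z > 0$, $f_M(z)/z^{\ell - 1}$ is nondecreasing and $f_M(z)/z^{2^\ast - 1}$ is nonincreasing. Consequently $F_M(z)/z^\ell$ is nondecreasing and
\begin{equation} \label{AR}
\ell\, F_M(z) \le f_M(z)\, z \le 2^\ast F_M(z) \le |z|^{2^\ast}.
\end{equation}

Let $u$ be a critical point of $\E_M$. As $u$ and $\Phi_u$ are continuous for $r > 0$, the profile $w$ is of class $C^2$ and solves
\begin{equation} \label{ode}
w'' = \nu^2 w + V\, |w|^{p-2}\, w - \lambda\, e^{\delta_\beta y}\, |w|^{\beta - 2}\, w - e^{(N - \nu) y} f_M(e^{- \nu y} w).
\end{equation}
The last term is at most $|w|^{2^\ast - 1}$ in absolute value, and it equals $- |w|^{2^\ast - 2}\, w$ if $M = \infty$. Writing $u$ for $u(e^y)$, define
\[
H = \frac{1}{2}\, w'^2 - \frac{\nu^2}{2}\, w^2 + e^{Ny} F_M(u) + \frac{\lambda}{\beta}\, e^{\delta_\beta y}\, |w|^\beta - \frac{1}{p}\, V\, |w|^p.
\]
By \eqref{ode},
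\begin{equation} \label{Hprime}
H' = \frac{\lambda\, \delta_\beta}{\beta}\, e^{\delta_\beta y}\, |w|^\beta - \frac{1}{p}\, V'\, |w|^p + e^{Ny} \big(N F_M(u) - \nu f_M(u)\, u\big),
\end{equation}
and the last term is nonnegative by \eqref{AR}. Both $H$ and $H'$ are integrable by \eqref{Vint}, so $H(\pm \infty) = 0$. Integration of \eqref{Hprime} gives
\begin{equation} \label{poh}
\frac{ad}{pq}\, P(u) = \frac{\lambda\, \delta_\beta}{\beta}\, |u|_\beta^\beta + \int_{\R^N} \big(N F_M(u) - \nu f_M(u)\, u\big)\, dx.
\end{equation}
Together with $\E_M'(u)\, u = 0$ and \eqref{sigma}, this is the scaling identity of \cite[Theorem 4.5]{Pe}:
\begin{equation} \label{scal}
\sigma\, G(u) = \int_{\R^N} \Theta_M(u)\, dx, \qquad \Theta_M(z) := \alpha f_M(z)\, z - N F_M(z).
\end{equation}

\begin{lemma} \label{lem:decay}
There exist $\eta_0 \in (0,1]$ and $C$, depending on $\lambda$ but not on $M$, with the following property. Let $w$ be the profile of a critical point of $\E_M$ and let $- \infty \le y_1 < y_2 \le 0$. If $|w| \le \eta \le \eta_0$ on $(y_1,y_2)$, then
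\[
|w(y)| \le C \eta\, \big(e^{- \nu (y - y_1)} + e^{- \nu (y_2 - y)}\big) \quad \text{on } (y_1,y_2).
\]
\end{lemma}

\begin{proof}
Let $\psi_\mu(y) = e^{- \mu (y - y_1)} + e^{- \mu (y_2 - y)}$. Where $w \ne 0$, \eqref{ode} gives
\[
- |w|'' + \nu^2\, |w| \le (1 + \lambda)\, |w|^{\beta - 1}.
\]
Choose $\mu < \nu$ with $\mu' := (\beta - 1)\, \mu > \nu$, and $\eta_0$ with $(1 + \lambda)\, \eta_0^{\beta - 2} \le \nu^2 - \mu^2$. By comparison, $|w| \le \eta\, \psi_\mu$. The right-hand side above is then at most $C \eta\, \psi_{\mu'}$. A second comparison, with a multiple of $\eta\, (2 \psi_\nu - \psi_{\mu'})$, completes the proof.
\end{proof}

\section{A scaling-based minimax scheme} \label{sec:minimax}

In this section $\lambda > 0$ is fixed and $1 \le M \le \infty$.

\subsection{Maxima along fibers}

Define
\[
\cR_M(u) = \max_{t \ge 0}\, \E_M(u_t), \quad u \in W \setminus \set{0}.
\]

\begin{lemma} \label{lem:fiber}
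The maximum is attained at a single point $t(u) \ge 0$, which depends continuously on $u$. The functional $\cR_M$ is even, constant on the fibers $\set{u_t : t > 0}$, and of class $C^1$, with
\begin{equation} \label{Rprime}
\cR_M'(u)\, v = \E_M'(u_{t(u)})\, v_{t(u)}.
\end{equation}
Moreover, $t(u) = 1$ if and only if $u$ satisfies \eqref{scal}.
\end{lemma}

\begin{proof}
We have $\phi(t,u) := \E_M(u_t) = t^\sigma G(u) - t^{-N} \int F_M(t^\alpha u)\, dx$, so for $t > 0$,
\[
\partial_t \phi = t^{\sigma - 1} \big(\sigma\, G(u) - \chi(t,u)\big), \qquad \chi(t,u) = t^{- \alpha \beta} \int_{\R^N} \Theta_M(t^\alpha u)\, dx.
\]
For $z > 0$, \eqref{AR} gives $0 < \Theta_M(z) \le (\alpha - \nu)\, f_M(z)\, z$. Since $z f_M' \ge (\ell - 1) f_M$ for $z \ne M$,
\[
z\, \Theta_M'(z) \ge (\alpha \ell - N)\, f_M(z)\, z \ge \beta'\, \Theta_M(z).
\]
So $\Theta_M(z)/z^{\beta'}$ is nondecreasing, and by \eqref{ell}, $\chi(\cdot,u)$ increases strictly from $0$ to $\infty$. The only maximum point is thus the solution $t(u)$ of $\chi(t,u) = \sigma\, G(u)_+$, where $\chi(0,u) = 0$. It is continuous in $u$ because $\chi$ is continuous and strictly increasing in $t$.

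The partial derivative $\partial_u \phi : [0,\infty) \times W \to W^\ast$ is continuous, also at $t = 0$, since $|t^{\alpha - N} f_M(t^\alpha u)| \le t^{\alpha 2^\ast - N}\, |u|^{2^\ast - 1}$. The inequalities
\[
\phi(t(u),u + v) - \phi(t(u),u) \le \cR_M(u + v) - \cR_M(u) \le \phi(t(u + v),u + v) - \phi(t(u + v),u)
\]
now show that $\cR_M$ is $C^1$ with $\cR_M'(u) = \partial_u \phi(t(u),u)$, which is \eqref{Rprime}.
\end{proof}

Let $\cN_M = \set{u \ne 0 : t(u) = 1}$. This set contains all nontrivial critical points of $\E_M$. By \eqref{scal} and \eqref{AR}, for $u \in \cN_M$,
\begin{equation} \label{EonN}
\E_M(u) = \frac{\alpha}{\sigma} \int_{\R^N} \big(f_M(u)\, u - \beta F_M(u)\big)\, dx \ge \frac{\alpha\, (\ell - \beta)}{\sigma} \int_{\R^N} F_M(u)\, dx.
\end{equation}
For $M = \infty$ there are the explicit formulas
\begin{equation} \label{explicit}
\E(u) = \frac{1}{N}\, |u|_{2^\ast}^{2^\ast} \quad \text{on } \cN_\infty, \qquad \cR_\infty(u) = \frac{1}{N} \left(\frac{2\, G(u)_+}{|u|_{2^\ast}^2}\right)^{N/2}.
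\end{equation}

\begin{lemma} \label{lem:bounded}
For each $L > 0$, the set $\set{u \in \cN_M : \E_M(u) \le L}$ is bounded in $W$, uniformly in $M$.
\end{lemma}

\begin{proof}
Otherwise there are $u_j = (v_j)_{t_j} \in \cN_{M_j}$ with $\E_{M_j}(u_j) \le L$, $v_j \in \M$, and $t_j \to \infty$. By \eqref{EonN}, $\int F_{M_j}(u_j)\, dx \le C$, and hence $t_j^\sigma\, (1 - \lambda J(v_j)) = G(u_j) \le C$. So a subsequence of $(v_j)$ converges in $L^\beta(\R^N)$ and a.e.\ to a nonzero function. By Fatou's lemma,
\[
\int_{\R^N} F_{M_j}(u_j)\, dx \ge \int_{\R^N} F_1(u_j)\, dx \ge t_j^{\alpha \ell - N} \int_{\R^N} F_1(v_j)\, dx \to \infty,
\]
a contradiction.
\end{proof}

\subsection{Local compactness}

Call a level $c$ \emph{admissible} if $c > 0$ and, in case $M = \infty$, also $c < c^\ast$.

\begin{lemma} \label{lem:PS}
Let $c$ be admissible. If $\dist(v_j,\M) \to 0$, $\cR_M(v_j) \to c$, and $\cR_M'(v_j) \to 0$, then $(v_j)$ has a convergent subsequence.
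\end{lemma}

\begin{proof}
For large $j$, $t_j = t(v_j) > 0$ and $u_j = (v_j)_{t_j} \in \cN_M$. The sequence $(u_j)$ is bounded by Lemma \ref{lem:bounded}. Since $I(v_j) \to 1$ and $c + o(1) \le I(u_j) = t_j^\sigma I(v_j) \le C$, the $t_j$ stay in a compact subset of $(0,\infty)$. So $\E_M'(u_j) \to 0$ by \eqref{Rprime}, and it is enough to find a convergent subsequence of $(u_j)$.

We may assume that $u_j \to u$ weakly in $W$, strongly in $L^\beta(\R^N) \cap L^\ell(\R^N)$, and a.e. With $z_j = u_j - u$,
\begin{equation} \label{test}
I'(u_j)\, z_j = \int_{\R^N} f_M(u_j)\, z_j\, dx + o(1).
\end{equation}
By Proposition \ref{prop:known} (ii), we only need the right-hand side to tend to $0$. If $M < \infty$, this holds because $|f_M(z)| \le C\, |z|^{\ell - 1}$.

If $M = \infty$, the Br\'{e}zis-Lieb lemma \cite{BL} shows that the right-hand side of \eqref{test} is
\[
|u_j|_{2^\ast}^{2^\ast} - |u|_{2^\ast}^{2^\ast} + o(1) = |z_j|_{2^\ast}^{2^\ast} + o(1),
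\]
and this is at most $Nc + o(1)$ by \eqref{explicit}. By convexity, $P'(u_j)\, z_j \ge P'(u)\, z_j = o(1)$. Hence
\[
|\nabla z_j|_2^2 \le |z_j|_{2^\ast}^{2^\ast} + o(1) \le (Nc)^{2/N} S^{-1}\, |\nabla z_j|_2^2 + o(1).
\]
As $c < c^\ast$, we conclude that $|\nabla z_j|_2 \to 0$, and so $|z_j|_{2^\ast} \to 0$.
\end{proof}

\subsection{Minimax levels}

For $k \ge 1$, let
\[
c_k(M) = \inf\, \Big\{\max_{u \in A}\, \cR_M(u) : A \subset W \setminus \set{0} \text{ compact and symmetric},\ i(A) \ge k\Big\}.
\]
These numbers are finite and nondecreasing in $k$. Replacing $A$ by $\pi(A)$, we may restrict the infimum to subsets of $\M$.

\begin{proposition} \label{prop:minimax}
\begin{enumerate}
\item[\rm (i)] If $\lambda < \lambda_k$, then $c_k(M) > 0$.
\item[\rm (ii)] If $c_k(M)$ is admissible, it is a critical value of $\E_M$.
\item[\rm (iii)] If $M < \infty$, then $c_k(M) \to \infty$ as $k \to \infty$.
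\item[\rm (iv)] The function $M \mapsto c_k(M)$ is nonincreasing and continuous on $[1,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A compact symmetric set $A \subset \M$ with $i(A) \ge k$ contains a point $u$ with $J(u) \le 1/\lambda_k$. There $\E_M(u_t) \ge (1 - \lambda/\lambda_k)\, t^\sigma - C\, t^{2^\ast \sigma/2}$, so $\cR_M(u)$ has a positive lower bound independent of $A$.

(ii), (iii) Let $c$ be admissible. The set $K = \set{u \in \M : \cR_M(u) = c,\ \cR_M'(u) = 0}$ is compact by Lemma \ref{lem:PS}. Let $n = i(K)$, let $U$ be a closed symmetric neighborhood of $K$ of index $n$ (empty if $K$ is), and let $X = \M \setminus \operatorname{int} U$. There are arbitrarily small $\eps, \delta > 0$ such that
\[
\norm{\cR_M'(u)} \ge 8 \eps/\delta \quad \text{whenever } |\cR_M(u) - c| \le 2 \eps \text{ and } \dist(u,X) \le 2 \delta.
\]
Indeed, otherwise the choices $\delta = 1/j$, $\eps = 1/j^2$ and Lemma \ref{lem:PS} would produce a point of $K \cap X$.

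Under this condition, the quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{Wi} gives an odd continuous map from $\set{u \in X : \cR_M(u) \le c + \eps}$ into $\set{u \ne 0 : \cR_M(u) \le c - \eps}$. The deformation takes place in $W$, within distance $2 \delta$ of $X$, so the origin plays no role. If $A \subset \M$ is compact and symmetric with $i(A) \ge k + n$, then $i(A \cap X) \ge k$ by subadditivity. Therefore, for all $k \ge 1$,
\begin{equation} \label{LS}
c_{k+n}(M) < c + \eps \quad \Longrightarrow \quad c_k(M) \le c - \eps.
\end{equation}
For $c = c_k(M)$, \eqref{LS} forces $n \ge 1$. If $u \in K$, then $u_{t(u)}$ is a critical point of $\E_M$ at the level $c$ by \eqref{Rprime}. This proves (ii). If $M < \infty$ and $c = \lim_k c_k(M)$ were finite, then $c$ would be admissible by (i), and \eqref{LS} would give $c \le c - \eps$. This proves (iii).

(iv) Let $M \le M' < \infty$ and define $\theta \in (0,1]$ by $\theta^{\alpha (\ell - \beta)} = (M/M')^{2^\ast - \ell}$. We have $F_M \le F_{M'} \le (M'/M)^{2^\ast - \ell} F_M$ and $\int F_M(u_{\theta t})\, dx \le \theta^{\alpha \ell - N} \int F_M(u_t)\, dx$. Hence $\E_{M'}(u_{\theta t}) \ge \theta^\sigma \E_M(u_t)$, and so $\theta^\sigma \cR_M \le \cR_{M'} \le \cR_M$.
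\end{proof}

\section{Existence, nonexistence, and multiplicity results} \label{sec:main}

\subsection{Br\'{e}zis-Nirenberg result in the optimal range}

\begin{theorem} \label{thm:exist}
Assume \eqref{H1} and \eqref{H2}, and let $\lambda > 0$. Suppose that either
\begin{enumerate}
\item[\rm (i)] $\beta \ge N/(N-2)$ and $\lambda \notin \set{\lambda_k : k \ge 1}$, or
\item[\rm (ii)] $\beta > (N^2+4)/(N(N-2))$.
\end{enumerate}
Then \eqref{eq} has a weak radial solution $u$ with $0 < \E(u) < \frac{1}{N}\, S^{N/2}$.
\end{theorem}

Put
\[
\Gamma(u) = G(u) - \frac{S}{2}\, |u|_{2^\ast}^2.
\]
By \eqref{explicit}, $\Gamma(u) < 0$ if and only if $u \ne 0$ and $\cR_\infty(u) < c^\ast$. So the task is to find compact sets of large index on which $\Gamma < 0$. The first ingredient follows \cite{DL,HP}.

\begin{lemma} \label{lem:A0}
If $\lambda_k < \lambda_{k+1}$, there is a compact symmetric set $A_0 \subset W \setminus \set{0}$, bounded in $L^\infty(B_1)$, such that $i(A_0) \ge k$ and $I \le \lambda_k J$ on $A_0$.
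\end{lemma}

\begin{proof}
For $u \in W$, let $Tu$ be the minimizer of the strictly convex and coercive functional $v \mapsto I(v) - \lambda_k J'(u)\, v$. Then $I'(Tu) = \lambda_k J'(u)$, the map $T$ is odd, and $Tu \ne 0$ for $u \ne 0$. By minimality and the convexity of $J$,
\[
I(Tu) - I(u) \le \lambda_k J'(u)(Tu - u) \le \lambda_k \big(J(Tu) - J(u)\big),
\]
so $T$ does not increase $I - \lambda_k J$. If $u_j \rightharpoonup u$, then $J'(u_j) \to J'(u)$ and $(Tu_j)$ is bounded. By Proposition \ref{prop:known} (ii), each weakly convergent subsequence of $(Tu_j)$ converges strongly, necessarily to $Tu$. Hence $Tu_j \to Tu$.

The set $Z = \set{u \in W : I(u) \le 1 \le \lambda_k J(u)}$ is symmetric and weakly sequentially compact, does not contain $0$, and has index at least $k$ by Proposition \ref{prop:known} (iv). So for each $n \ge 1$, $T^n(Z)$ has all the required properties except possibly the $L^\infty$ bound.

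Fix $\delta \in (0,\delta_\beta]$ such that $\nu/\delta$ is not an integer. Suppose that the profiles of the elements of $T^n(Z)$ are uniformly bounded by $C e^{\gamma y}$ on $(- \infty,0]$, where $\gamma = n \delta < \nu$. This is true for $n = 0$. The profile $w$ of an element of $T^{n+1}(Z)$ is then of class $C^2$ and satisfies $|w(0)| \le C$ and
\[
- |w|'' + \nu^2\, |w| \le C e^{(\gamma + \delta) y} \quad \text{where } y \le 0 \text{ and } w \ne 0.
\]
If $\gamma + \delta < \nu$, comparison gives $|w| \le C e^{(\gamma + \delta) y}$, and we iterate. Once $\gamma + \delta > \nu$, comparison with a multiple of $2 e^{\nu y} - e^{(\gamma + \delta) y}$ gives $|w| \le C e^{\nu y}$. This is a bound in $L^\infty(B_1)$.
\end{proof}

The second ingredient is the bubble. Take a radial $\varphi \in C_c^\infty(B_1)$ with $0 \le \varphi \le 1$ and $\varphi = 1$ on $B_{1/2}$, and let
\[
g_\eps(x) = \frac{\varphi(x)}{(\eps^2 + |x|^2)^\nu}, \quad 0 < \eps < \frac{1}{4}.
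\]
The computations in \cite[Lemma 1.1]{BN} give
\begin{equation} \label{g1}
|\nabla g_\eps|_2^2 \le S\, |g_\eps|_{2^\ast}^2 + C, \qquad c\, \eps^{-2} \le |g_\eps|_{2^\ast}^{2^\ast - 2} \le C \eps^{-2}.
\end{equation}
On $B_{1/2}$ we have $- \Delta g_\eps = N(N-2)\, \eps^2\, g_\eps^{2^\ast - 1}$, and direct integration gives
\begin{equation} \label{g2}
|g_\eps|_1 + |\Delta g_\eps|_1 + \eps^2 \int_{\R^N} g_\eps^{2^\ast - 1}\, dx \le C, \qquad |g_\eps|_\beta^\beta \ge \begin{cases}
c\, |\log \eps| & \text{if } m = 0\\
c\, \eps^{-m} & \text{if } m > 0,
\end{cases}
\end{equation}
where $m = (N-2)\, \beta - N$. We will use the multiples $\tau g_\eps$ with
\[
0 \le \tau \le \tau_\eps := \min \big\{1,P(g_\eps)^{-1/(pq)}\big\}.
\]

\begin{lemma} \label{lem:gain}
If $\beta \ge \beta_1$, then $|\tau_\eps g_\eps|_\beta \to \infty$ as $\eps \to 0$, and $P(\tau g_\eps) \le o(1)\, |\tau g_\eps|_\beta^\beta$ uniformly for $0 \le \tau \le \tau_\eps$.
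\end{lemma}

\begin{proof}
By \eqref{exps}, there is $s \in (p,\beta)$ with $b - 1 < Nq\, (1 - p/s)$. H\"{o}lder's inequality gives $h_{g_\eps}(\rho) \le C \min \set{\rho,1}^{N (1 - p/s)} |g_\eps|_s^p$, and so $P(g_\eps)^{1/(pq)} \le C\, |g_\eps|_s$. Since $|g_\eps|_1 \le C$ and $|g_\eps|_\beta \to \infty$, interpolation gives $|g_\eps|_s = o(|g_\eps|_\beta)$. This proves the first claim. Since $pq > \beta$,
\[
P(\tau g_\eps) \le (\tau/\tau_\eps)^{pq} \le (\tau/\tau_\eps)^\beta = |\tau g_\eps|_\beta^\beta\, /\, |\tau_\eps g_\eps|_\beta^\beta,
\]
which proves the second.
\end{proof}

\begin{lemma} \label{lem:inter}
Let $\beta \ge \beta_1$, let $x_0 > 0$, and let $\mathcal B$ be a set that is bounded in $W$ and in $L^\infty(B_1)$. There are $c, C > 0$ such that
\[
\Gamma(u + \tau g_\eps) \le G(u) + C \tau - c\, |\tau g_\eps|_\beta^\beta - \frac{c\, |u|_{2^\ast}^{2^\ast}}{1 + \tau^{2^\ast - 2}\, \eps^{-2}}
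\]
for all small $\eps$, all $u \in \mathcal B$, and all $\tau \in [0,\tau_\eps]$ with $|u|_{2^\ast}^{2^\ast} + |\tau g_\eps|_{2^\ast}^{2^\ast} \ge x_0$.
\end{lemma}

\begin{proof}
Write $v = \tau g_\eps$ and note that $|u| \le C$ on the support of $v$. Integrating the cross term by parts and using \eqref{g1}, \eqref{g2}, and $\tau \le 1$, we get
\begin{equation} \label{i1}
|\nabla (u + v)|_2^2 \le |\nabla u|_2^2 + S\, |v|_{2^\ast}^2 + C \tau.
\end{equation}
For $s > 2$ we have pointwise
\begin{equation} \label{elem}
|u + v|^s \ge |u|^s + v^s - C\, (v + v^{s-1}).
\end{equation}
Taking $s = \beta$ and applying Young's inequality gives
\begin{equation} \label{i2}
|u + v|_\beta^\beta \ge |u|_\beta^\beta + \frac{1}{2}\, |v|_\beta^\beta - C \tau.
\end{equation}

For the ball-mass term, let $\tilde h(\rho) = \int_{B_\rho} (v + v^p)\, dx$ and $\bar \rho = \min \set{\rho,1}$. Then $h_{u+v} \le h_u + C \tilde h$ and $\tilde h \le C \bar \rho^N + 2 h_v$. According as $h_v \le \bar \rho^N$ or not, $\tilde h^q$ is at most $C \bar \rho^{N(q-1)}\, \tilde h$ or $C h_v^q$. Hence
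\[
h_{u+v}^q \le h_u^q + C\, \big(h_u^{q-1}\, \tilde h + \tilde h^q\big) \le h_u^q + C h_v^q + C\, \big(h_u^{q-1} + \bar \rho^{N(q-1)}\big)\, \tilde h.
\]
The integral of $\rho^{-b}\, (h_u^{q-1} + \bar \rho^{N(q-1)})$ over $(0,\infty)$ is bounded on $\mathcal B$. On $(0,1)$ this follows from $h_u \le C \rho^N$ and \eqref{H2}, and on $(1,\infty)$ from \eqref{hbound} and $b > 1$. Therefore
\begin{equation} \label{i3}
P(u + v) \le P(u) + C\, \big(P(v) + \tau + |v|_p^p\big).
\end{equation}
Since $1 < p < \beta$, we have $|v|_p^p \le \eta\, |v|_\beta^\beta + C_\eta\, \tau$ for each $\eta > 0$. So \eqref{i1}, \eqref{i2}, \eqref{i3}, and Lemma \ref{lem:gain} give, for small $\eps$,
\begin{equation} \label{i4}
G(u + v) \le G(u) + \frac{S}{2}\, |v|_{2^\ast}^2 + C \tau - c\, |v|_\beta^\beta.
\end{equation}

For the critical term, let $X = |u|_{2^\ast}^{2^\ast} + |v|_{2^\ast}^{2^\ast} \ge x_0$ and $\theta = 2/2^\ast$. By \eqref{elem}, \eqref{g1}, and \eqref{g2},
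\[
|u + v|_{2^\ast}^{2^\ast} \ge X - C \tau\, \big(1 + |v|_{2^\ast}^{2^\ast - 2}\big) \ge X\, (1 - C \tau X^{- \theta}).
\]
Using $(1 - z)_+^\theta \ge 1 - z$ for $z \ge 0$, and then the concavity of $z^\theta$, we obtain
\[
|u + v|_{2^\ast}^2 \ge X^\theta - C \tau \ge |v|_{2^\ast}^2 + \theta\, X^{\theta - 1}\, |u|_{2^\ast}^{2^\ast} - C \tau.
\]
Since $X^{1 - \theta} \le C\, (1 + \tau^{2^\ast - 2}\, \eps^{-2})$, this and \eqref{i4} prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
In both cases $\beta \ge \beta_1$. If $\lambda < \lambda_1$, Lemmas \ref{lem:gain} and \ref{lem:inter} with $\mathcal B = \set{0}$ show that $\Gamma(\tau_\eps g_\eps) \to - \infty$. So $0 < c_1(\infty) < c^\ast$, and Proposition \ref{prop:minimax} gives the solution.

Now let $\lambda_k \le \lambda < \lambda_{k+1}$. Take $A_0$ from Lemma \ref{lem:A0}, and apply Lemma \ref{lem:inter} with
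\[
\mathcal B = \set{\theta u : u \in A_0,\ 0 \le \theta \le 1}, \qquad x_0 = \min_{u \in A_0}\, |u|_{2^\ast}^{2^\ast} > 0.
\]
Since $g_\eps$ is supported in $B_1$, Lemma \ref{lem:gain} gives $|\tau_\eps g_\eps|_{2^\ast} \to \infty$. Hence for small $\eps$,
\begin{equation} \label{path2}
\Gamma(u + \tau_\eps g_\eps) \le C - c\, |\tau_\eps g_\eps|_\beta^\beta < 0 \quad \forall u \in \mathcal B.
\end{equation}
We claim that for small $\eps$ also
\begin{equation} \label{path1}
\Gamma(u + \tau g_\eps) < 0 \quad \forall u \in A_0,\ 0 \le \tau \le \tau_\eps.
\end{equation}
For such $u$ and $\tau$, Lemma \ref{lem:inter} gives constants $c', C' > 0$ such that
\begin{equation} \label{key}
\Gamma(u + \tau g_\eps) \le - c'\, (\lambda - \lambda_k) + C' \tau - c'\, \tau^\beta\, |g_\eps|_\beta^\beta - \frac{c'}{1 + \tau^{2^\ast - 2}\, \eps^{-2}}.
\end{equation}
For any fixed $\tau_0 > 0$, the right-hand side is negative on $[\tau_0,1]$ when $\eps$ is small. It is also negative at $\tau = 0$. So it suffices to find $\tau_0$, independent of $\eps$, such that it is negative on $(0,\tau_0]$. If $\lambda > \lambda_k$, the first term takes care of this.

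Let $\lambda = \lambda_k$, so that $\beta > \beta_2$ and $m > 0$. Fix $K > 2C'/c'$ and let $0 < \tau \le 1/K$. If $\eps^2 \ge K \tau^{2^\ast - 1}$, then
\[
\frac{c'}{1 + \tau^{2^\ast - 2}\, \eps^{-2}} \ge \frac{c' K \tau}{1 + K \tau} > C' \tau.
\]
If $\eps^2 < K \tau^{2^\ast - 1}$, then \eqref{g2} gives
\[
\tau^\beta\, |g_\eps|_\beta^\beta \ge c\, K^{-m/2}\, \tau^{\beta - m (2^\ast - 1)/2} = c\, K^{-m/2}\, \tau^{1 - N (\beta - \beta_2)/2},
\]
which exceeds $C' \tau/c'$ for small $\tau$. This proves \eqref{path1}.

Join each $u \in A_0$ to $u + \tau_\eps g_\eps$, and then to $\tau_\eps g_\eps$, by line segments. By \eqref{path1} and \eqref{path2}, this is a homotopy $\gamma : A_0 \times [0,1] \to \set{\Gamma < 0}$ from the inclusion to a constant map. Setting $\gamma(u,- \theta) = - \gamma(- u,\theta)$ extends it to an odd continuous map on the suspension of $A_0$. The image is a compact symmetric set of index at least $k + 1$ on which $\cR_\infty < c^\ast$. Thus $c_{k+1}(\infty) < c^\ast$, and Proposition \ref{prop:minimax} (i) and (ii) complete the proof.
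\end{proof}

\subsection{Nonexistence below the first threshold}

The inequality $\beta < \beta_1$ means that $N = 3$ and $\beta < 3$. In this range the conclusion of Theorem \ref{thm:exist} (i) is false.

\begin{theorem} \label{thm:nonexist}
Assume \eqref{H1}, \eqref{H2}, and $\beta < N/(N-2)$. Then there is $\lambda_0 > 0$ such that \eqref{eq} has no nontrivial weak radial solution for $0 < \lambda < \lambda_0$. Moreover,
\[
\lambda_\ast := \inf_{u \in W \setminus \set{0}} \frac{I(u) - \frac{S}{2}\, |u|_{2^\ast}^2}{J(u)} \in [\lambda_0,\lambda_1),
\]
and for $0 < \lambda < \lambda_1$, a weak radial solution with $0 < \E(u) < \frac{1}{N}\, S^{N/2}$ exists if and only if $\lambda > \lambda_\ast$.
\end{theorem}

For solutions of \eqref{eq}, identity \eqref{poh} reads
\begin{equation} \label{poh2}
\lambda\, |u|_\beta^\beta = c_0\, P(u), \qquad c_0 = \frac{a d \beta}{pq\, \delta_\beta}.
\end{equation}
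So we have to bound $|u|_\beta^\beta/P(u)$ over all solutions. The next two lemmas hold for all values of $\beta$, and their constants do not depend on $\lambda$.

\begin{lemma} \label{lem:weighted}
For each $\kappa > N - 2$ there is $C$ such that the profile of every weak radial solution $u$ of \eqref{eq} satisfies
\[
\int_\R e^{- \kappa |y - \xi|}\, \big(w'^2 + w^2 + |w|^{2^\ast}\big)\, dy \le C \Big(P(u) + \min \big\{1,\big(e^{- d \xi} P(u)\big)^{2/(pq)}\big\}\Big) \quad \forall \xi \in \R.
\]
\end{lemma}

\begin{proof}
Write $P = P(u)$. By \eqref{Vint}, \eqref{Hprime}, and \eqref{poh2},
\begin{equation} \label{OP}
\int_\R \big(\lambda\, e^{\delta_\beta y}\, |w|^\beta + V\, |w|^p\big)\, dy \le CP, \qquad |H| \le CP.
\end{equation}
Let $y_0$ be a minimum point of $|w|$ on $[\xi,\xi + 1]$, let $w_0 = w(y_0)$, and let $\psi(y) = e^{- \kappa |y - y_0|}$. This weight is comparable to $e^{- \kappa |y - \xi|}$. Put
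\[
X = \int_\R \psi\, w'^2\, dy, \qquad Y = \int_\R \psi\, w^2\, dy, \qquad Z = \int_\R \psi\, |w|^{2^\ast} dy.
\]
Integration by parts gives $\int \psi' w w'\, dy = \kappa w_0^2 - \kappa^2\, Y/2$. We integrate $N \psi H$, test \eqref{ode} with $\psi w$, and expand $\int \psi\, (w' + \psi' w/(2 \psi))^2\, dy \ge 0$. In view of \eqref{OP}, the results are, in this order,
\begin{gather}
\label{w1} \frac{N}{2}\, X - \frac{N}{2}\, \nu^2\, Y + \nu Z \le CP,\\
\label{w2} Z \ge X + \Big(\nu^2 - \frac{\kappa^2}{2}\Big)\, Y - CP,\\
\label{w3} X \ge \frac{\kappa^2}{4}\, Y - \kappa w_0^2.
\end{gather}
Eliminating $Z$ between \eqref{w1} and \eqref{w2} gives $(N-1)\, X - (\nu^2 + \nu \kappa^2/2)\, Y \le CP$. By \eqref{w3},
\[
\Big(\frac{\kappa^2}{4} - \nu^2\Big)\, Y \le C\, (P + w_0^2).
\]
The coefficient is positive since $\kappa > 2 \nu$. Returning to \eqref{w1}, we get $X + Y + Z \le C\, (P + w_0^2)$.

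It remains to estimate $w_0$ in two ways. First, $\omega\, e^{\delta_p \xi}\, |w_0|^p \le h_u(e^{\xi + 1})$, so $|w_0|^{pq} \le C e^{- d \xi} P$ by \eqref{hbound}. Second, $|w_0|^{2^\ast} \le CZ$, so by Young's inequality the term $C w_0^2$ can be absorbed into $Z$ at the cost of an additive constant.
\end{proof}

\begin{lemma} \label{lem:normal}
Let $u$ be a nontrivial weak radial solution of \eqref{eq}, and let $\tilde u = u_t$ with $t = P(u)^{-1/\sigma}$. Then $|\tilde u|_\beta^\beta = c_0/\lambda$, and the profile of $\tilde u$ is $\tilde w(y) = P(u)^{-1/2}\, w(y + \log t)$. For each $\kappa > N - 2$,
\[
|\tilde w(y)| \le C e^{\kappa |y|/2} \quad \forall y \le 0, \qquad \int_{\R^N \setminus B_L} |\tilde u|^\beta\, dx \le C L^{- \gamma} \quad \forall L \ge 1,
\]
where $C, \gamma > 0$ are independent of $u$ and $\lambda$.
\end{lemma}

\begin{proof}
We have $P(\tilde u) = 1$, and the first two claims follow from \eqref{poh2} and \eqref{sigma}. For $\xi \ge \log t$, \eqref{sigma} gives $e^{- d \xi} P(u) \le P(u)^{pq/2}$. So by Lemma \ref{lem:weighted},
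\[
\int_\R e^{- \kappa |y - \xi|}\, (\tilde w'^2 + \tilde w^2)\, dy \le C \quad \forall \xi \ge 0.
\]
The choice $\xi = 0$ and the Sobolev inequality on unit intervals give the pointwise bound. The choices $\xi = \log R$, $R \ge 1$, show that Lemma \ref{lem:ext} applies to $\tilde u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonexist}]
The hypothesis says that $\beta \nu < \delta_\beta$, so there is $\kappa > N - 2$ with $\beta \kappa/2 < \delta_\beta$. If a nontrivial solution exists, Lemma \ref{lem:normal} gives
\[
\frac{c_0}{\lambda} = |\tilde u|_\beta^\beta \le C \int_{- \infty}^0 e^{(\delta_\beta - \beta \kappa/2)\, y}\, dy + C.
\]
This is a positive lower bound $\lambda_0$ for $\lambda$.

Next, $\lambda_\ast \ge 0$ by the Sobolev inequality, and $\lambda_\ast < \lambda_1$ by Proposition \ref{prop:known} (iv). The level $c_1(\infty) = \inf \cR_\infty$ is less than $c^\ast$ exactly when $\Gamma$ takes a negative value, that is, when $\lambda > \lambda_\ast$. So for $\lambda_\ast < \lambda < \lambda_1$, Proposition \ref{prop:minimax} gives a solution with energy in $(0,c^\ast)$. In particular, $\lambda_\ast \ge \lambda_0$. For $\lambda \le \lambda_\ast$, every nontrivial solution has $\E(u) = \cR_\infty(u) \ge c^\ast$.
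\end{proof}

\subsection{Solutions of arbitrarily large energy}

\begin{theorem} \label{thm:infinite}
Assume \eqref{H1} and \eqref{H2}, and let $\lambda > 0$.
\begin{enumerate}
\item[\rm (i)] If $\beta > (N+2)/(N-2)$, then \eqref{eq} has a sequence of weak radial solutions $u_j$ with $\E(u_j) \to \infty$.
\item[\rm (ii)] If $\beta \le (N+2)/(N-2)$, then the weak radial solutions of \eqref{eq} form a bounded subset of $W$, and their energies are bounded.
\end{enumerate}
\end{theorem}

Note that $\beta > \beta_3$ is equivalent to $\delta_\beta < \nu$. In this subsection constants may depend on $\lambda$. Part (i) depends on a bound that is uniform in the truncation.

\begin{proposition} \label{prop:Linfty}
Let $\beta > \beta_3$. For each $L > 0$ there is $M_L \ge 1$ such that $|u|_\infty \le M_L$ for all $M \in [1,\infty]$ and all critical points $u$ of $\E_M$ with $\E_M(u) \le L$.
\end{proposition}

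\begin{proof}
Suppose that $u_j$ is a critical point of $\E_{M_j}$ with $\E_{M_j}(u_j) \le L$ and that $|u_j|_\infty \to \infty$, infinite values being allowed. By Lemma \ref{lem:bounded}, $(u_j)$ is bounded in $W$. So the profiles $w_j$ are bounded in $H^1(\R)$, and we may assume that they converge locally uniformly to some $w \in H^1(\R)$. Let $\eta_0$ be as in Lemma \ref{lem:decay}, and choose $\bar y \le 0$ such that $|w| < \eta_0/2$ on $(- \infty,\bar y]$.

If $|w_j| \le \eta_0$ on $(- \infty,\bar y]$, then Lemma \ref{lem:decay} gives $|w_j| \le C e^{\nu y}$ on $\R$, that is, $|u_j|_\infty \le C$. So for large $j$ there is a largest $y_j \le \bar y$ with $|w_j(y_j)| = \eta_0$, and $y_j \to - \infty$. Lemma \ref{lem:decay} on $(y_j,\bar y)$ gives
\begin{equation} \label{neck}
|w_j(y)| \le C e^{- \nu (y - y_j)} \quad \text{for } y_j \le y \le y_j/2.
\end{equation}
By the mean value theorem, there is $\xi_j \in [y_j/2 - 1,y_j/2]$ with $|w_j(\xi_j)| + |w_j'(\xi_j)| \le C e^{\nu y_j/2}$. Hence the Poho\v{z}aev function $H_j$ of $u_j$ satisfies
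\begin{equation} \label{Hup}
H_j(\xi_j) \le C e^{\nu y_j}.
\end{equation}

On the other hand, \eqref{Hprime} and $V_j' \le \delta_p V_j$ give
\[
H_j(\xi_j) \ge \frac{\lambda\, \delta_\beta}{\beta} \int_{- \infty}^{\xi_j} e^{\delta_\beta y}\, |w_j|^\beta\, dy - \frac{\delta_p}{p} \int_{- \infty}^{\xi_j} V_j\, |w_j|^p\, dy.
\]
The $w_j$ are uniformly equicontinuous and $|w_j(y_j)| = \eta_0$, so the first integral is at least $c\, e^{\delta_\beta y_j}$. Fix $\delta$ with $\delta_\beta < \delta < \min \set{\nu,d,\delta_p}$. By Lemma \ref{lem:V} and \eqref{neck}, the second integral is at most
\[
C \int_{- \infty}^{y_j} e^{\delta y}\, dy + C \int_{y_j}^\infty e^{\delta y - p \nu (y - y_j)}\, dy \le C e^{\delta y_j}.
\]
With \eqref{Hup}, this gives $e^{\delta_\beta y_j} \le C e^{\delta y_j}$, which is impossible as $y_j \to - \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite} {\rm (i)}]
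If $M \ge M_L$, then by Proposition \ref{prop:Linfty} every critical point of $\E_M$ with energy at most $L$ is a critical point of $\E$ with the same energy.

Suppose that all critical values of $\E$ are less than some $L > 0$. Then $L$ is not a critical value of $\E_M$ for $M \ge M_L$. We now use Proposition \ref{prop:minimax}. By part (iii), there is $k$ with $L' := c_k(M_L) > L$. By part (ii), $c_k(M) \ne L$ for all finite $M \ge M_L$. By part (iv), it follows that $L < c_k(M) \le L'$ for all these $M$. For $M = \max \set{M_L,M_{L'}}$, the number $c_k(M)$ is then a critical value of $\E$ greater than $L$, a contradiction.
\end{proof}

For part (ii) we first show that, whatever the value of $\beta$, a large energy can only accumulate at the origin.

\begin{lemma} \label{lem:universal}
There is $C$, depending on $\lambda$, such that every weak radial solution of \eqref{eq} satisfies
\[
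P(u) \le C, \qquad \sup_\R\, |w| \le C, \qquad \int_{\R^N \setminus B_1} |u|^{2^\ast} dx \le C.
\]
\end{lemma}

\begin{proof}
Suppose that $P = P(u) \ge 1$. By Lemma \ref{lem:normal}, there is $L$, independent of $u$, such that $\int_{B_L} |\tilde u|^\beta\, dx \ge c_0/(2 \lambda)$. By Lemma \ref{lem:weighted}, the integral of $|\tilde w|^{2^\ast}$ over any unit interval is at most $C P^{1 - 2^\ast/2}$. Applying H\"{o}lder's inequality on unit intervals and summing gives
\[
\frac{c_0}{2 \lambda} \le \omega \int_{- \infty}^{\log L} e^{\delta_\beta y}\, |\tilde w|^\beta\, dy \le C L^{\delta_\beta}\, P^{- \beta/N}.
\]
Hence $P \le C$ for all solutions. Lemma \ref{lem:weighted} now bounds $w$ in $H^1(\xi,\xi + 1)$, uniformly in $\xi$. This gives the second estimate, and the third follows from Lemma \ref{lem:ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite} {\rm (ii)}]
Let $u$ be a nontrivial solution. All constants below are independent of $u$. Since $\delta_\beta \ge \nu$ and $\beta > p$, Lemmas \ref{lem:universal} and \ref{lem:V} allow us to write \eqref{ode} as
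\[
w'' = \nu^2 w - |w|^{2^\ast - 2}\, w + \Lambda, \qquad |\Lambda(y)| \le C e^{\nu y}\, |w(y)|^{p-1} \quad \text{for } y \le 0.
\]
In particular, $|w''|$ and $|w'|$ are at most $C$ on $(- \infty,0]$. Let
\[
H_0 = \frac{1}{2}\, w'^2 - \frac{\nu^2}{2}\, w^2 + \frac{1}{2^\ast}\, |w|^{2^\ast}.
\]
This function is integrable and $H_0' = \Lambda w'$, so
\begin{equation} \label{H0}
|H_0(y)| \le C e^{\nu y} \quad \text{for } y \le 0.
\end{equation}
We will choose first $\eta \in (0,\eta_0]$ small and then $\bar y < 0$ with $|\bar y|$ large. In Steps 1 and 2, $C$ does not depend on these choices.

\emph{Step 1. The set $D = \set{y \le \bar y : |w(y)| \ge \eta}$ is empty or an interval.} Otherwise there are $y_1 < y_2 \le \bar y$ with $|w(y_1)| = |w(y_2)| = \eta$ and $|w| \le \eta$ in between. Let $y_0$ be the midpoint, and let $\mu(y) = e^{- \nu \min \set{y - y_1,\, y_2 - y}}$ on $[y_1,y_2]$. Lemma \ref{lem:decay} gives $|w| \le C \eta \mu$, and clearly $e^{\nu y} \le e^{\nu \bar y} \mu$. So $g := w'' - \nu^2 w$ satisfies
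\[
|g| \le C\, (\eta \mu)^{2^\ast - 1} + C e^{\nu \bar y} \mu^p, \qquad \int_{y_1}^{y_2} \frac{|g|}{\mu}\, dy \le C\, (\eta^{2^\ast - 1} + e^{\nu \bar y}) \le \frac{\nu \eta}{2}.
\]
The functions $z_\pm = \nu w \pm w'$ solve $z_\pm' = \pm (\nu z_\pm + g)$. Since $ww' \le 0$ at $y_1$ and $ww' \ge 0$ at $y_2$, both $|z_-(y_1)|$ and $|z_+(y_2)|$ are at least $\nu \eta$. Integrating $(z_-/\mu)' = - g/\mu$ over $(y_1,y_0)$ and $(z_+/\mu)' = g/\mu$ over $(y_0,y_2)$ gives $|z_\pm(y_0)| \ge \nu \eta\, \mu(y_0)/2$. As $H_0 = - z_+ z_-/2 + |w|^{2^\ast}/2^\ast$,
\begin{equation} \label{H0low}
|H_0(y_0)| \ge \Big(\frac{\nu^2 \eta^2}{8} - C \eta^{2^\ast}\Big)\, \mu(y_0)^2 \ge \frac{\nu^2 \eta^2}{16}\, e^{- \nu (y_2 - y_1)}.
\end{equation}

We also have $|w'| \le C \mu$ on $[y_1,y_2]$. This is clear if $y_2 - y_1 \le 1$, and otherwise it follows from $|w| + |w''| \le C \mu$ by interpolation on unit intervals. Hence, by \eqref{H0},
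\[
|H_0(y_0)| \le |H_0(y_1)| + C \int_{y_1}^{y_0} e^{\nu y}\, \mu^p\, dy \le C e^{\nu y_1} \le C e^{\nu \bar y}\, e^{- \nu (y_2 - y_1)}.
\]
For large $|\bar y|$ this contradicts \eqref{H0low}.

\emph{Step 2. The length of $D$ is bounded.} On $D$, for large $|\bar y|$,
\[
\Big(\frac{w'}{w}\Big)' = - \frac{2}{N}\, |w|^{2^\ast - 2} + \frac{\Lambda}{w} - \frac{2 H_0}{w^2} \le - \frac{1}{N}\, \eta^{2^\ast - 2}.
\]
Since $|w'/w| \le C/\eta$ there, the length of $D$ is at most $C \eta^{1 - 2^\ast}$.

\emph{Step 3.} Now $\eta$ and $\bar y$ are fixed. The set $(- \infty,\bar y] \setminus D$ consists of at most two intervals, and Lemma \ref{lem:decay} bounds the integral of $|w|^{2^\ast}$ over each of them. Step 2 and Lemma \ref{lem:universal} bound the integral over the rest of $\R$. So $\E(u) = |u|_{2^\ast}^{2^\ast}/N$ is bounded, and then $\norm{u}$ is bounded by Lemma \ref{lem:bounded}.
\end{proof}

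\subsection{Applications to the Schr\"{o}dinger-Poisson-Slater equation}

For equation \eqref{sps} we have $\beta = p + 1$, and \eqref{H2} holds since $b = N - 1 < N$. Theorems \ref{thm:exist}, \ref{thm:nonexist}, and \ref{thm:infinite} therefore take the following form.

\begin{theorem} \label{thm:sps}
Let $N \ge 3$ and $1 < p < (N+2)/(N-2)$.
\begin{enumerate}
\item[\rm (i)] If $N \ge 4$, or $N = 3$ and $p \ge 2$, then \eqref{sps} has a weak radial solution with $0 < \E(u) < \frac{1}{N}\, S^{N/2}$ for every positive $\lambda \notin \set{\lambda_k}$.
\item[\rm (ii)] If $N = 3$ and $p < 2$, then \eqref{sps} has no nontrivial weak radial solution for small $\lambda > 0$.
\item[\rm (iii)] The conclusion of {\rm (i)} holds for every $\lambda > 0$ if $N \ge 5$, or $N = 4$ and $p > 3/2$, or $N = 3$ and $p > 10/3$.
\item[\rm (iv)] For each $\lambda > 0$, \eqref{sps} has weak radial solutions of arbitrarily large energy if and only if $p > 4/(N-2)$. This covers all $p$ when $N \ge 6$.
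\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) was proved in \cite{Pe} for $N \ge 4$ and $p < N/(N-2)$. Parts (i) and (ii) answer the question asked there about dimension three. In particular,
\[
- \Delta u + \left(\frac{1}{|x|} \star u^2\right) u = \lambda\, |u|\, u + u^5 \quad \text{in } \R^3
\]
has a nontrivial radial solution for every positive $\lambda \notin \set{\lambda_k}$, and $p = 2$ is the smallest exponent for which such a statement holds. Part (iii) is due to Hajaiej and Perera \cite{HP} when $N \ge 4$ and $p < N/(N-2)$. Its other cases, and part (iv), appear to be new.
\end{remark}

\subsection{Concluding remarks and open problems}

Three questions are not settled by our results.

\begin{enumerate}
\item \emph{Resonance in low dimensions.} For $\beta_1 \le \beta \le \beta_2$, which can only happen if $N \le 4$, we have neither existence nor nonexistence at $\lambda = \lambda_k$. This range includes the physical case of \eqref{sps}. The result of \cite{AGGS} for the classical problem suggests that radial solutions may fail to exist there.

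\item \emph{Below the first threshold.} Let $N = 3$ and $\beta < 3$. Can one take $\lambda_0 = \lambda_\ast$ in Theorem \ref{thm:nonexist}, and for which $\lambda \ge \lambda_1$ is there a nontrivial solution?

\item \emph{Finiteness.} Is the set of radial solutions finite when $\beta \le \beta_3$? Theorem \ref{thm:infinite} shows only that it is bounded. For the classical problem in a ball, finiteness is known for $N = 3, 4$ \cite{CK}.
\end{enumerate}

\end{document}
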